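\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\Cinf{\mathcal{C}^\infty}
\newcommand\dCinf{\dot{\mathcal{C}}^\infty}
\newcommand\XXb{X^2_{\mathrm b}}
\newcommand\Diffb{\operatorname{Diff}_{\mathrm b}}
\newcommand\diagb{\operatorname{diag}_{\mathrm b}}
\newcommand\Nd{{}^{\mathrm{sc}}N^*\diagb}
\newcommand\spr{\operatorname{sp}}
\newcommand\Ls{L^\sharp}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\pa{\partial}
\newcommand\la{\lambda}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{main}{Main Results}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral projections and resolvent by a Sommerfeld integral]
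{A Sommerfeld integral for the spectral projections and the resolvent
of a scattering metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\Delta+V$, with $V\in x^2\Cinf(X)$ real, be a Schr\"odinger operator
for a scattering metric on a compact manifold with boundary $X$. Hassell and
Vasy described the kernels of its spectral projections, and of its resolvent
on the positive real axis, in terms of Legendre distributions on the b-double
space. We give a short proof of their theorem, with the same orders. The main
step is to write the Poisson operator as a single Sommerfeld integral of a
solution of a wave equation on $\pa X$. In this representation the transport
equations are regular, even at the radial points, and the conic singularities
come out of one-dimensional stationary phase. Neither the Melrose--Zworski
parametrix nor any calculus of Legendre distributions is used.
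\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a new proof of the theorem of Hassell and Vasy
\cite{HV} on the kernels of the spectral projections and the resolvent for a
scattering metric.

Let $X$ be a compact manifold of dimension $n$ with boundary $Y$ and boundary
defining function $x$, and put $r=1/x$. Following Melrose \cite{Me}, we call
a metric $g$ on the interior a scattering metric if near $Y$
\[
g=\frac{dx^2}{x^4}+\frac{h'}{x^2},
\]
where $h'$ is smooth up to the boundary and induces a metric $h$ on $Y$. Let
$H=\Delta+V$ with $V\in x^2\Cinf(X)$ real, and let $R(z)=(H-z)^{-1}$. For
$\la>0$ the objects of interest are
\[
R_\pm(\la)=R(\la^2\pm i0),\qquad
\spr(\la)=\frac1{2\pi i}\big(R_+(\la)-R_-(\la)\big).
\]
The second is the generalized spectral projection. It is a multiple of
$P(\la)P(\la)^*$, where the Poisson operator $P(\la)$ takes incoming data on
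$Y$ to the corresponding generalized eigenfunction.

The kernels live on the blow-up $\XXb$ of $X^2$ at its corner. They are
described by a Legendre submanifold $L$, built from geodesics of $Y$ of length
at most $\pi$, and by the purely outgoing and incoming Legendre submanifolds
$\Ls(\pm\la)$. The following statements are Theorems 7.2 and 8.2 of
\cite{HV}. We prove them, in precise form, as Theorems~\ref{thm:sp}
and~\ref{thm:res}.

\begin{main}
(1) The kernel of $\spr(\la)$ is a Legendre distribution for the pair with
conic points $(L,\Ls(\la)\cup\Ls(-\la))$. Its orders are $-1/2$ on $L$,
$(n-2)/2$ on $\Ls(\pm\la)$, and $(n-1)/2$ at the left and right boundaries.

(2) $R(\la^2+i0)=R_1+R_2+R_3$. Here $R_1$ is a scattering pseudodifferential
operator of order $(-2,0)$, $R_2$ is an intersecting Legendre distribution of
order $-1/2$ supported near the boundary of the diagonal, and $R_3$ is
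$2\pi i$ times a microlocally outgoing part of $\spr(\la)$.
\end{main}

We know of two earlier proofs. The one in \cite{HV} starts from the theorem
of Melrose and Zworski \cite{MZ} that $P(\la)$ is a Legendre distribution for
a pair with conic points. It microlocalizes both factors of $P(\la)P(\la)^*$
and goes through the resulting cases. The one in \cite{HV01} develops a symbol
calculus on manifolds with corners, builds a parametrix for the resolvent in
stages, and removes the error by Fredholm theory. It has the merits of
avoiding the limiting absorption principle and of allowing some long range
terms, and it underlies the extensions to high and low energy \cite{HW,GHS}.
Both proofs depend on the calculus of Legendre distributions, and on transport
equations which degenerate at the conic points. Other treatments of the
Poisson operator or the scattering matrix are due to Vasy \cite{Va98}, to Ito
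and Nakamura \cite{IN} and, in the asymptotically Euclidean case, to Lohr,
Oltman, Sussman and Zou \cite{LOSZ}.

We replace this machinery by one formula. Let $\nu=(1+\Delta_h)^{1/2}$, and
let $\chi$ be a cutoff equal to $1$ near $[0,\pi]$. We show that near $Y$, up
to a rapidly decreasing kernel,
\begin{equation}\label{eq:intro}
P(\la)=x^{(n-2)/2}\int e^{-i\la r\cos s}\,e^{-is\nu}A(s)\,\chi(s)\,ds,
\end{equation}
where $A(s)$ is a smooth family of ordinary pseudodifferential operators on
$Y$, independent of $x$. The reason is that the integral turns
$(H-\la^2)u=0$ into the wave equation on $\RR_s\times Y$, with lower order
terms. The radial points correspond to the times $s=0$ and $s=\pi$, and the
wave equation has no singularity there. Substituting the usual oscillatory
integral for $e^{-it\nu}$ in $P(\la)P(\la)^*$ then gives the explicit phase
function \eqref{eq:phase}, from which the whole Legendre structure can be read
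off.

On an exact cone, \eqref{eq:intro} is essentially the Sommerfeld--Schl\"afli
integral for the Bessel function. The use of such integrals to pass from a
cone to the wave group of its cross section goes back to Cheeger and Taylor
\cite{CT}. Jia and Zhang \cite{JZ} combine it with a parametrix for that
group. We have not found in the literature the observation that
\eqref{eq:intro} holds for every scattering metric. Two steps follow
\cite{HV} and are proved again here: the identity relating $\spr(\la)$ to
$P(\la)$, and the recovery of the resolvent by integration in the energy.

Three results are quoted, and each is stated where it is first needed. They
are the limiting absorption principle, the classical description of
$e^{-it\nu}$ on a closed manifold and, for $R_1$ only, the functional calculus
for elliptic scattering operators. From \cite{HV} and \cite{MZ} we need only
definitions.

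Section~\ref{sec:def} recalls these definitions, and
Section~\ref{sec:poisson} introduces the Poisson operator. After a look at the
exact cone in Section~\ref{sec:example}, we prove \eqref{eq:intro} in
Section~\ref{sec:somm}. The two main results are proved in
Sections~\ref{sec:sp} and~\ref{sec:res}.

\medskip
\emph{Notation and conventions.} Laplacians are positive and $D=-i\pa$. We
write $\dCinf$ for smooth functions vanishing to infinite order at the
boundary, and $\Diffb$ for the differential operators generated by vector
fields tangent to it. Half-densities are trivialized by $dg$ and $dh$. We take
$n\geq2$; for $n=1$ see Remark~\ref{rem:one}. Stationary phase is used in the
following form. If $\varphi(s)$ has one critical point $s_0$, which is
non-degenerate, then
$\int e^{i\varphi/x}a\,ds=x^{1/2}e^{i\varphi(s_0)/x}b(x)$ for
$a\in\Cinf_c(\RR)$. Here $b$ is smooth in $x\geq0$ and in any parameters, and
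its Taylor series is determined by that of $a$ at $s_0$.

All amplitudes below depend smoothly on $\la>0$, although this is usually not
shown in the notation.

\section{Legendre distributions on the b-double space}\label{sec:def}

Let $\XXb=[X^2;Y^2]$, with left and right boundaries lb, rb and front face
bf. One and two primes denote lifts from the left and right factors. With
$\sigma=x'/x''$, the functions $(x'',\sigma,y',y'')$ are coordinates near bf
and away from rb; there $\mathrm{bf}=\{x''=0\}$ and
$\mathrm{lb}=\{\sigma=0\}$. We give the definitions of \cite{MZ} and
\cite[Sections 2--4]{HV} in the region $\sigma<2$. Exchanging the factors
gives them for $\sigma>1/2$.

Write covectors over bf as
\[
\tau'\frac{dx'}{(x')^2}+\tau''\frac{dx''}{(x'')^2}
+\mu'\cdot\frac{dy'}{x'}+\mu''\cdot\frac{dy''}{x''},
\qquad\text{and put}\quad
\tau=\frac{\tau'+\sigma\tau''}{\sqrt{1+\sigma^2}}.
\]
A Legendre submanifold $L$ has dimension $2n-1$, and the form
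$d\tau'+\mu'\cdot dy'+\sigma(d\tau''+\mu''\cdot dy'')$ vanishes on it. It is
required to be transversal to $\sigma=0$, and to fibre there over a Legendre
submanifold in the variables $(y',\tau',\mu')$, with fibres Legendre in
$(y'',\tau'',\mu'')$. Examples are
\[
\Ls(\pm\la)=\{\tau'=\tau''=\mp\la,\ \mu'=\mu''=0\},\qquad
\Ls=\Ls(\la)\cup\Ls(-\la).
\]
The pair $(L,\Ls)$ has conic points if $\overline L\setminus L\subset\Ls$, and
blowing up $\{\tau'=\tau'',\ \mu'=\mu''=0\}$ makes $\overline L$ smooth and
transversal to the new face. At $\sigma=0$ the two must have the same base,
and their fibres must be related in the same way.

A phase function $\phi$ depends on $(\sigma,y',y'')$ and on auxiliary
variables. At a critical point in the latter it determines the covector
$d(\la\phi/x')$, that is,
\begin{equation}\label{eq:cov}
\tau'+\sigma\tau''=-\la\phi,\quad \tau''=-\la\pa_\sigma\phi,\quad
\mu'=\la d_{y'}\phi,\quad \mu''=\la\sigma^{-1}d_{y''}\phi.
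\end{equation}
We say that $\phi$ parametrizes $L$ if \eqref{eq:cov} is a local
diffeomorphism from the critical set $C_\phi$ into $L$. We fix the orders
\begin{equation}\label{eq:orders}
m=-\tfrac12\ \text{ on }L,\qquad p=\tfrac{n-2}2\ \text{ on }\Ls,\qquad
\ell=\tfrac{n-1}2\ \text{ at lb and rb}.
\end{equation}

\begin{Def}\label{def:leg}
A Legendre distribution for $(L,\Ls)$, with the orders \eqref{eq:orders}, is a
finite sum of terms of the following types, and of such terms with the factors
exchanged. The amplitudes $a$ are smooth and compactly supported, and
$v\in\RR^k$.

(a) Integrals
\[
(x'')^{m+(n-k-k_0)/2}\sigma^{\ell-k_0/2}
\int e^{i\la\phi/x'}a(x'',\sigma,y',y'',u,v)\,du\,dv,\qquad u\in\RR^{k_0},
\]
where $\phi=\phi_1(u)+\sigma\phi_2(\sigma,y',y'',u,v)$ parametrizes $L$.
Either $k_0=0$ and $\phi_1=\pm1$, or $k_0=1$ and $\phi_1=-\cos u$. The
critical set is $\{\pa_u\phi=0,\ \pa_v\phi_2=0\}$. The differentials of these
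functions must be independent on it, and where $\sigma=0$ so must the
$d_{(y'',v)}\pa_{v_j}\phi_2$.

(b) Integrals
\[
\sigma^\ell\int\!\!\int_0^\infty e^{i\la\phi/x'}
\Big(\frac{x''}w\Big)^{m+(n-k-1)/2}w^{p-1+n/2}\,
a\Big(x'',\sigma,y',y'',\frac{x''}w,w,v\Big)\,dw\,dv,
\]
where $\phi=\pm(1+\sigma)+\sigma w\psi(\sigma,y',y'',w,v)$ parametrizes the
lift of $\overline L$ to the blow-up. The critical set is
$\{\pa_w(w\psi)=0,\ \pa_v\psi=0\}$, and the differentials of these functions
in $(y'',v)$ must be independent on it.

(c) Elements of
\[
\cE=\sum_\pm e^{\pm i\la(r'+r'')}(x'x'')^{(n-1)/2}\,\Cinf(\XXb).
\]
These are the distributions associated to $\Ls$ alone, with orders $p$ and
$\ell$.
\end{Def}

More general functions $\phi_1$ are allowed in \cite{HV}, so every such kernel
belongs to the class defined there. The microsupport of a term is the image
under \eqref{eq:cov} of the critical points in the support of its amplitude,
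together with the corresponding $\Ls(\pm\la)$ for types (b) and (c). In the
variable $\omega=\la w/x''$, a term of type (b) is a power of $\la$ times
\begin{equation}\label{eq:conic}
(x'x'')^{(n-1)/2}\int e^{i\la\phi/x'}\omega^{(n+k)/2-1}a\,d\omega\,dv .
\end{equation}

\begin{lemma}\label{lem:E}
(i) Let $b\in\Cinf(\XXb)$ be supported in $\sigma<2$ and vanish to infinite
order at bf. Then $e^{\pm i\la r'}(x')^{(n-1)/2}b\in\cE$. If $b$ is also a
smooth compactly supported function of $u\in\RR$, then
$(x')^{(n-2)/2}\int e^{-i\la r'\cos u}b\,du\in\cE$.

(ii) A term of type (a) or (b) whose amplitude vanishes near
$\{x''=0\}\times C_\phi$ belongs to $\cE$.
\end{lemma}

\begin{proof}
The function $e^{\mp i\la r''}(x'')^{-(n-1)/2}b$ is smooth, which gives the
first claim of (i). Stationary phase reduces the second claim to the first.

For (ii), use a partition of unity. In type (a), where $\pa_u\phi\neq0$,
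integration by parts gives an element of $\dCinf(X^2)\subset\cE$. Where
$\pa_v\phi_2\neq0$ or $x''>0$, the integral $\int e^{i\la\phi_2/x''}a\,dv$ is
smooth and vanishes to infinite order at bf, so (i) applies. In type (b),
remove the factor $e^{\pm i\la(r'+r'')}$ from \eqref{eq:conic}, which leaves
the phase $\omega\psi$. Away from $x''=0$ the variable $\omega$ is bounded.
Away from $C_\phi$, each integration by parts with $\omega\pa_\omega$ or
$\pa_v$ gains a factor $\omega^{-1}$, while each derivative in the other
variables costs at most $\omega^2$. In both cases the integral is smooth.
\end{proof}

Finally, let $G_0$ and $G_1$ be Legendre submanifolds over the interior of bf
which meet cleanly along $\pa G_1$. An intersecting Legendre distribution of
order $m$ for $(G_0,G_1)$ is built from integrals
\begin{equation}\label{eq:inter}
(x')^{m+(n-k-1)/2}\int\!\!\int_0^\infty
e^{i\Phi(\sigma,y',y'',v,t)/x'}a\,dt\,dv,\qquad v\in\RR^k,
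\end{equation}
with $a$ smooth and compactly supported \cite[Section 2]{HV}. Here
$\Phi|_{t=0}$ parametrizes $G_0$ non-degenerately and $\Phi$ parametrizes
$G_1$ for $t>0$, by \eqref{eq:cov} with $\Phi$ in place of $\la\phi$. Also
$dt$, $d\pa_t\Phi$ and the $d\pa_{v_j}\Phi$ are independent at critical points
with $t=0$.

\section{Poisson operators and spectral projections}\label{sec:poisson}

Fix a collar $[0,x_0]\times Y$. In the coframe $dr$, $r\,dy$ the metric has
the blocks $1+O(x^2)$, $O(x)$ and $h+O(x)$, so its inverse has the blocks
$1+O(x^2)$, $O(x)$ and $h^{-1}+O(x)$. Also $dg$ is $r^{n-1}dr\,dh$ times a
smooth positive function. Since $D_r=ix^2\pa_x$, it follows that
\begin{equation}\label{eq:H}
r^{(n-1)/2}Hr^{-(n-1)/2}=D_r^2+x^2\sum_{j=0}^2B_j(x)D_r^j.
\end{equation}
Here $B_j(x)$ is a differential operator of order $2-j$ on $Y$, smooth in
$x\geq0$, and $B_0(0)-\Delta_h$ has order at most one.

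Let $H_{\mathrm b}^k=\{u:\Diffb^ku\subset L^2(X,dg)\}$. The limiting absorption
principle for scattering metrics is due to Melrose \cite{Me}. We quote it in
the form given by Vasy \cite[Theorem 1.1]{Va21}, with decay order $-1$, because
this includes the local uniformity in $\la$.

\begin{thm}[Limiting absorption]\label{thm:lap}
Let $k\geq1$, $\operatorname{Im}\la\geq0$ and $\operatorname{Re}\la\neq0$. For
$f\in H^k_{\mathrm b}$ the equation $e^{-i\la r}(H-\la^2)e^{i\la r}u=f$ has
exactly one solution $u\in x^{-1}H^k_{\mathrm b}$. The solution operator is
bounded, locally uniformly in $\la$, and equals
$e^{-i\la r}R((\la+i0)^2)e^{i\la r}$.
\end{thm}

By Stone's formula, the spectral measure of $H$ at energy $\la^2>0$ is
therefore $2\la\spr(\la)\,d\la$. From now on $\la>0$. Put
\[
\cO_\pm=\{e^{\pm i\la r}x^{(n-1)/2}v:\ v\in\Cinf(X)\},
\]
and call $v|_Y$ the leading coefficient. Smoothness in $\la$, or in other
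parameters, always refers to $v$. Note that $\cO_+\cap\cO_-=\dCinf(X)$.

\begin{lemma}\label{lem:O}
(i) $H-\la^2:\cO_\pm\to x^2\cO_\pm$ is bijective, with inverse $R_\pm(\la)$.

(ii) Given $f\in x^2\cO_\pm$ and $a\in\Cinf(Y)$, there is $u\in\cO_\pm$ with
leading coefficient $a$ and $(H-\la^2)u-f\in\dCinf(X)$. It is unique modulo
$\dCinf(X)$. If $f=0$, the Taylor series of $v$ is $\sum x^jQ_j^\pm a$, where
the $Q_j^\pm$ are differential operators on $Y$.

Both constructions preserve smooth dependence on $\la$ and on parameters.
\end{lemma}

\begin{proof}
By complex conjugation it suffices to take the upper sign. Conjugate
$H-\la^2$ by $e^{i\la r}x^{(n-1)/2}$ and divide by $x^2$. By \eqref{eq:H} the
result is, near $Y$,
\[
\hat H_\la=2i\la\pa_x+K_\la,\qquad K_\la\in\Diffb^2,
\]
and it is polynomial in $\la$. Thus the equation $\hat H_\la v=f$ determines
the Taylor coefficients of $v$ recursively from $v|_Y$. With Borel's lemma
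this proves (ii).

Let $\cH$ be the space of $v$ such that $\Diffb v$ consists of functions
square integrable for a smooth positive density on $X$.
Theorem~\ref{thm:lap}, for all $k$, says that $\hat H_\la:\cH\to x^{-1}\cH$ is
invertible, with locally uniform bounds. The identity
$\hat H_\la^{-1}-\hat H_\rho^{-1}
=\hat H_\la^{-1}(\hat H_\rho-\hat H_\la)\hat H_\rho^{-1}$
shows that the inverse is continuous in $\la$, and then smooth. If
$f\in\Cinf(X)$ and $v=\hat H_\la^{-1}f$, then
\[
2i\la\pa_x^{j+1}v=\pa_x^jf-\pa_x^jK_\la v,\qquad
\pa_x^jK_\la\in\sum_{i\leq j}\Diffb^2\,\pa_x^i .
\]
By induction every $\pa_x^jv$ lies in $\cH$ near $Y$, smoothly in all
parameters. Sobolev embedding gives $v\in\Cinf(X)$, proving (i).
\end{proof}

For $a\in\Cinf(Y)$ take $u_-\in\cO_-$ as in (ii), with $f=0$, and define
\[
P(\la)a=u_--R_+(\la)(H-\la^2)u_- .
\]
This is a solution of $(H-\la^2)u=0$ in $\cO_-+\cO_+$ whose incoming (that is,
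$\cO_-$) leading coefficient is $a$. It is the only one: if $a=0$, then
$u\in\cO_+$ by (ii), and so $u=0$ by (i). Its outgoing leading coefficient is
denoted $S(\la)a$, and $S(\la)$ is the scattering matrix. The next lemma and
its proof come from \cite{Me} and \cite[Lemma 5.2]{HV}.

\begin{lemma}\label{lem:PP}
$S(\la)$ is unitary, and $\spr(\la)=(4\pi\la)^{-1}P(\la)P(\la)^*$.
\end{lemma}

\begin{proof}
Let $u_j\in\cO_-+\cO_+$ have leading coefficients $a_j^\pm$. Green's formula
on $\{x\geq\epsilon\}$ gives, as $\epsilon\to0$,
\[
\langle u_1,(H-\la^2)u_2\rangle-\langle(H-\la^2)u_1,u_2\rangle
=2i\la\big(\langle a_1^+,a_2^+\rangle-\langle a_1^-,a_2^-\rangle\big).
\]
Taking $u_1=u_2=Pa$ shows that $S$ is an isometry. Since $\overline{Pa}$ is
also a solution, $S\overline{Sa}=\bar a$, so $S$ maps onto $\Cinf(Y)$. Taking
$u_1=R_-f$, with $f\in\dCinf(X)$, and $u_2=Pa$ shows that $R_-f$ has leading
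coefficient $(2i\la)^{-1}P^*f$. By uniqueness,
$R_+f-R_-f=-(2i\la)^{-1}PP^*f$.
\end{proof}

\section{An example}\label{sec:example}

By \eqref{eq:H}, the operator $\cL=r^{(n+2)/2}(H-\la^2)r^{-(n-2)/2}$ is
\begin{equation}\label{eq:L}
\cL=(rD_r)^2-\la^2r^2+\tfrac14+\sum_{j=0}^2B_j(x)D_r^j .
\end{equation}
The Helmholtz equation for a plane wave in $\RR^2$, in polar coordinates
$(r,s)$, reads
\begin{equation}\label{eq:plane}
\big((rD_r)^2-\la^2r^2\big)e^{-i\la r\cos s}=-D_s^2e^{-i\la r\cos s}.
\end{equation}
Only these two identities are used later; the rest of this section is
motivation.

If $g=dr^2+r^2h$ and $V=0$, then $\cL=(rD_r)^2-\la^2r^2+\nu_0^2$, where
$\nu_0^2=\Delta_h+(n-2)^2/4$. By \eqref{eq:plane}, $\cL$ annihilates
\[
\int e^{-i\la r\cos s}e^{-is\nu_0}\chi(s)\,ds
\]
up to terms containing derivatives of $\chi$. This is a truncated form of the
contour integral for $2\pi e^{-i\pi\nu_0/2}J_{\nu_0}(\la r)$. The phase is
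stationary only where $\la r\sin s=\nu_0$, so a cutoff made where $\sin s<0$
has negligible effect.

The same relation suggests what happens in general. Under the integral, $D_r$
acts as $-\la\cos s$, which has order zero, and $x$ acts to leading order as
$\la\sin s\,\nu_0^{-1}$, which has order $-1$. Hence the difference between
\eqref{eq:L} and the conic operator should act as a first order perturbation
of the wave equation.

\section{The Poisson operator as a Sommerfeld integral}\label{sec:somm}

Let $\nu=(1+\Delta_h)^{1/2}$, and let $\gamma_t$ be the geodesic flow on
$S^*Y$. We use the following classical facts \cite[Sections 25.1--25.3 and
29.1]{Ho}. The operator $\nu$ is a classical pseudodifferential operator. The
kernel of $e^{-it\nu}$ is a classical Lagrangian distribution of order $-1/4$
on $\RR\times Y\times Y$, associated to the flow $\gamma_t$, and it can be
written locally with any non-degenerate phase function for its Lagrangian.
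Conjugation by $e^{-it\nu}$ preserves smooth families of classical
pseudodifferential operators of any given order (Egorov's theorem).

Let $\cA^j$ be the space of classical pseudodifferential operators of order
$j$ on $Y$ depending smoothly on $\la>0$, $x\in[0,x_0]$ and $s\in\RR$. Fix a
real $\chi\in\Cinf_c((-1,\pi+1))$ equal to $1$ near $[0,\pi]$, and a real
$\kappa\in\Cinf_c([0,x_0))$ equal to $1$ near $0$. For $A\in\cA^j$ put
\[
I(A)=\int e^{-i\la r\cos s}e^{-is\nu}A\,\chi(s)\,ds,\qquad
P_A=\kappa(x)x^{(n-2)/2}I(A).
\]
We regard the kernel of $P_A$ as a function on $X$ with a parameter in $Y$. In
this section $\equiv$ means equality modulo smooth kernels vanishing to
infinite order at $x=0$.

\begin{lemma}\label{lem:I}
(i) The kernel of $I(A)$ is smooth for $x>0$. If $\chi$ is replaced by one of
its derivatives, then $I(A)\equiv0$.

(ii) For $a\in\Cinf(Y)$ we have $P_Aa\in\cO_-+\cO_+$, with incoming leading
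coefficient $(2\pi/\la)^{1/2}e^{i\pi/4}A|_{x=s=0}\,a$. If $A\in\cA^{-\infty}$,
the kernel of $P_A$ lies in $\cO_-+\cO_+$, smoothly in the parameter.
\end{lemma}

\begin{proof}
Integration by parts with $e^{-is\nu}=-\nu^{-1}D_se^{-is\nu}$ gains any power
of $\nu^{-1}$ for $x>0$. On the support of $\chi'$ we have $\sin s\leq-c<0$,
and we use instead
\begin{equation}\label{eq:Ds}
D_s\big(e^{-i\la r\cos s}e^{-is\nu}\big)
=e^{-i\la r\cos s}e^{-is\nu}(\la r\sin s-\nu).
\end{equation}
Each integration by parts now gains $(r+\nu)^{-1}$. This proves (i). In (ii),
$e^{-is\nu}Aa$, respectively the kernel of $e^{-is\nu}A$, is smooth in all
variables, and we apply stationary phase at $s=0$ and $s=\pi$.
\end{proof}

\begin{prop}\label{prop:somm}
There is $A\in\cA^0$, independent of $x$, such that
$P(\la)-P_A\in\dCinf(X\times Y)$, smoothly in $\la$.
\end{prop}

\begin{proof}
We first trade powers of $x$ for order. For $C\in\cA^j$ put
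$NC=(x\nu-\la\sin s-xD_s)C$. By \eqref{eq:Ds} the integrand of $I(NC)$ is
$\chi$ times a derivative in $s$, so $I(NC)\equiv0$ by Lemma~\ref{lem:I}.
Moreover
\begin{equation}\label{eq:trade}
xC=N\nu^{-1}C+\nu^{-1}(\la\sin s+xD_s)C.
\end{equation}
Together with Taylor's formula in $x$, this gives
\begin{equation}\label{eq:freeze}
C-C|_{x=0}\in N\cA^{j-1}+\cA^{j-1},\qquad C\in\cA^j.
\end{equation}

Now let $A\in\cA^j$ be independent of $x$. By \eqref{eq:L}, \eqref{eq:plane}
and two integrations by parts, $\cL I(A)\equiv I(MA)$, where
\begin{align*}
M&=-(D_s-\nu)^2
+e^{is\nu}\Big(\tfrac14+\sum_{l=0}^2(-\la\cos s)^lB_l(x)\Big)e^{-is\nu}\\
&=2\nu D_s-D_s^2+G_1+xG_2 .
\end{align*}
Here $G_1\in\cA^1$ and $G_2\in\cA^2$ by Egorov's theorem, since $B_0(0)-\nu^2$
has order at most one. Apply \eqref{eq:trade} to $xG_2A$, and then
\eqref{eq:freeze} to the terms of order $j+1$. We obtain
\begin{equation}\label{eq:transport}
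MA-2\nu(D_s+G)A\in N\cA^{j+1}+\cA^j,
\end{equation}
where $G=\frac12\nu^{-1}(G_1+\la\sin s\,\nu^{-1}G_2)|_{x=0}\in\cA^0$.

On principal symbols, $D_s+G$ is a linear ordinary differential operator in
$s$ without singular points. So there is $A_0\in\cA^0$, independent of $x$,
with
\[
A_0|_{s=0}=(\la/2\pi)^{1/2}e^{-i\pi/4},\qquad (D_s+G)A_0\in\cA^{-1}.
\]
By \eqref{eq:transport}, $MA_0-NC_0\in\cA^0$ for some $C_0\in\cA^1$. Suppose
inductively that $E=\sum_{i<j}(MA_i-NC_i)\in\cA^{1-j}$. Solving the same
differential equation, choose $A_j\in\cA^{-j}$, independent of $x$ and zero at
$s=0$, with $2\nu(D_s+G)A_j+E|_{x=0}\in\cA^{-j}$. By \eqref{eq:freeze} and
\eqref{eq:transport}, $E+MA_j-NC_j\in\cA^{-j}$ for some $C_j\in\cA^{1-j}$.
Take asymptotic sums $A\sim\sum A_j$ and $C\sim\sum C_j$, with $A$ independent
of $x$ and equal to $A_0$ at $s=0$. Then $MA-NC\in\cA^{-\infty}$.

By Lemma~\ref{lem:I}, $P_Aa$ has incoming leading coefficient $a$, and the
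kernel of $(H-\la^2)P_A$ is $E_-+E_+$ with $E_\pm\in x^2\cO_\pm$.
Lemma~\ref{lem:O} provides a kernel $K\in\cO_-$ with leading coefficient zero
and $(H-\la^2)K\equiv E_-$. Then $(H-\la^2)(P_A-K)\in x^2\cO_+$, and the
uniqueness of $P(\la)a$ gives
\[
P(\la)=P_A-K-R_+(\la)(H-\la^2)(P_A-K).
\]
So the kernel of $P(\la)-P_A$ lies in $\cO_-+\cO_+$, smoothly in $\la$ and the
parameter.

It remains to absorb this kernel in $A$. Add $e^{is\nu}U_\infty(s)$ to $A$,
where $U_\infty(s)$ is a smooth family of smooth kernels. In the stationary
phase expansion at $s_0=0$ or $\pi$, the $j$th coefficient changes by a
non-zero multiple of $\pa_s^{2j}U_\infty(s_0)$ plus lower derivatives. This
system is triangular, so by Borel's lemma $U_\infty$ can be chosen to produce
any two given expansions.
\end{proof}

\begin{rem}
The leading term at $s=\pi$ gives
$S(\la)=(2\pi/\la)^{1/2}e^{-i\pi/4}e^{-i\pi\nu}A(\pi)$. This recovers the
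theorem of \cite{MZ} that $S(\la)$ is a Fourier integral operator associated
to $\gamma_\pi$.
\end{rem}

\section{Legendre structure of the spectral projections}\label{sec:sp}

For $q\in S^*Y$ and $s',s''\in[0,\pi]$ with $\sin s'=\sigma\sin s''$, consider
the point
\begin{equation}\label{eq:Leg}
\begin{aligned}
\tau'&=\la\cos s',& (y',\mu')&=\la\sin s'\cdot\gamma_{s'-s''}(q),\\
\tau''&=-\la\cos s'',& (y'',\mu'')&=-\la\sin s''\cdot q,
\end{aligned}
\end{equation}
where scalars act on the fibre variable. Let $L=L(\la)$ be the set of these
points with $|s'-s''|<\pi$. This is the set so denoted in
\cite[Section 7]{HV}. The points with $|s'-s''|=\pi$ form
$\overline L\setminus L$, and they lie in $\Ls$. The substitution
$(s',s'',q)\mapsto(\pi-s'',\pi-s',-\gamma_{s'-s''}(q))$ shows that $L$ is
invariant under exchange of the factors.

We now write down the phase functions. The map
$(t,q)\mapsto(\gamma_t(q),-q)$ is a Lagrangian immersion of $\RR\times S^*Y$
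in $T^*(Y\times Y)$, and it pulls the canonical one-form back to $dt$. Locally
it therefore has a non-degenerate generating function $f(y',y'',v)$,
$v\in\RR^k$, such that on $\{\pa_vf=0\}$
\[
f=t,\qquad (y'',-d_{y''}f)=q,\qquad (y',d_{y'}f)=\gamma_t(q).
\]
Since $(t,q)\mapsto(t,y')$ is a submersion,
\begin{equation}\label{eq:indep}
d_{(y'',v)}f\ \text{ and the }\ d_{(y'',v)}\pa_{v_j}f\
\text{ are independent on }\{\pa_vf=0\}.
\end{equation}
For small $t$ the Gauss lemma allows the standard choice $f=Z\cdot v$, with
$Z=\exp_{y''}^{-1}y'$ and $v\in S^*_{y''}Y$.

The basic phase function is
\begin{equation}\label{eq:phase}
\phi=-\cos s'+\sigma\big(\cos s''+w(f-s'+s'')\big),
\qquad w>0,\quad s',s''\in(-1,\pi+1).
\end{equation}
Its critical points in $(s',s'')$ satisfy $\sin s'=\sigma w$ and $\sin s''=w$.
For $\sigma\leq2$ and $0\leq w\leq1/4$ there are four of them, all
non-degenerate. In terms of the smooth even function
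$F(w)=\sqrt{1-w^2}+w\arcsin w$, the critical values are
\begin{align}
\phi^\sharp_\pm&=\pm\big(F(\sigma w)+\sigma F(w)\big)+\sigma w(f\mp\pi)
&&\text{near $(\pi,0)$ and $(0,\pi)$},\label{eq:sharp}\\
\phi^\flat_\pm&=\pm\big(F(\sigma w)-\sigma F(w)\big)+\sigma wf
&&\text{near $(\pi,\pi)$ and $(0,0)$}.\label{eq:flat}
\end{align}
When $f=Z\cdot v$, the function $\phi^\flat_\pm$ is smooth in
$\xi=wv\in T^*_{y''}Y$, including at $\xi=0$.

\begin{prop}\label{prop:geom}
$(L,\Ls)$ is a Legendre pair with conic points. The functions $\phi$, and
$\phi^\flat_\pm$ with $f=Z\cdot v$ and auxiliary variable $\xi$, are phase
functions of type (a) for it. The functions $\phi^\sharp_\pm$ are phase
functions of type (b).
\end{prop}

\begin{proof}
By symmetry we may take $\sigma<2$. Where $\mu''\neq0$, the point
\eqref{eq:Leg} determines its parameters smoothly, because
\[
\la e^{is'}=\tau'+i\sigma|\mu''|,\qquad \la e^{is''}=-\tau''+i|\mu''|,\qquad
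q=(y'',-\mu''/|\mu''|).
\]
So this part of $L$ is an embedded product of $S^*Y$ with the surface
$\sigma=\sin s'/\sin s''$, and $d\sigma\neq0$ on it at $\sigma=0$. For small
$w=\sin s''$ there are four sheets, one for each of the critical points above,
each parametrized by $(\sigma,w,q)$. On the two sheets with $s'-s''$ near
$\pm\pi$, the quantities $\tau'-\tau''$, $\mu'$ and $\mu''$ are smooth
multiples of $w=|\mu''|/\la$. These sheets therefore lift to the blow-up as
embedded submanifolds with coordinates $(\sigma,w,q)$, transversal to the new
face. On the other two, $\tau'$, $\tau''$ and $(s'-s'')/w$ are smooth in
$(\sigma,w^2)$, so they are smooth graphs over $(\sigma,y'',\mu'')$. At
$\sigma=0$, both $L$ and $\Ls$ fibre over $\{\tau'=\pm\la,\ \mu'=0\}$. The
description just given applies to each fibre of $L$, with
$\gamma_{s'-s''}(q)$ confined to $S^*_{y'}Y$.

In \eqref{eq:phase} take $u=s'$ and $\phi_1=-\cos s'$. The critical set is
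defined by
\[
\sin s'-\sigma w=0,\qquad w-\sin s''=0,\qquad f-s'+s''=0,\qquad w\pa_vf=0.
\]
By \eqref{eq:indep}, the last $k+2$ functions have independent differentials
in $(y'',v,w)$. They do not involve $\sigma$, while the first has
$\sigma$-derivative $-w\neq0$. This is the non-degeneracy required in (a). On
the critical set \eqref{eq:cov} is exactly \eqref{eq:Leg}, so these functions
parametrize $L\cap\{\mu''\neq0\}$.

Eliminating $s'$ and $s''$ does not change \eqref{eq:cov}. Next,
$\phi^\sharp_\pm=\pm(1+\sigma)+\sigma w\psi$, where $\psi-f$ is a smooth
function of $(\sigma,w)$. So \eqref{eq:indep} is the non-degeneracy required
in (b). The critical set has coordinates $(\sigma,w,q)$, as does the lifted
sheet. Finally, $\phi^\flat_\pm=\pm1+\sigma\phi_2$, where $\phi_2-Z\cdot\xi$
is a smooth function of $(\sigma,|\xi|^2)$. In a local orthonormal frame,
$d_{y''}\pa_\xi\phi_2=d_{y''}Z$ is invertible near the diagonal. The critical
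set has coordinates $(\sigma,y'',\xi)$, and $\mu''=-\la\xi$ on it, so it maps
diffeomorphically into the corresponding graph.

These parametrizations cover $\overline L$. Differentiating \eqref{eq:cov} on
the critical sets shows that $L$, and its fibres at $\sigma=0$, are Legendre.
\end{proof}

On the two smooth sheets we shall have to show that the amplitude, too, is
smooth at $\xi=0$. This follows from a form of the usual criterion for a
function to descend through a blow-up.

\begin{lemma}\label{lem:remove}
Let $a(x,\xi)$ be smooth for $x>0$, and put $\eta=\xi/x$. Suppose that
\begin{enumerate}
\item[(i)] $a$ is smooth in $(x,\eta)$ down to $x=0$, and its Taylor series
$\sum x^jp_j(\eta)$ has polynomial coefficients;
\item[(ii)] for $|\eta|\geq c$, $a$ is smooth in $|\xi|\geq0$,
$|\eta|^{-1}\geq0$ and $\eta/|\eta|$.
\end{enumerate}
Then $a$ is smooth in $(x,\xi)$ down to $x=0$. The same holds with parameters.
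\end{lemma}

\begin{proof}
The hypotheses imply that $a$ is smooth in polar coordinates about the origin
of the half-space $x\geq0$. At fixed $\eta$ we have
$\pa_x=|\eta|\pa_{|\xi|}$, so (ii) gives $p_j(\eta)=O(|\eta|^j)$. Hence
$x^jp_j(\xi/x)$ is a homogeneous polynomial of degree $j$ in $(x,\xi)$. By
Borel's lemma, some smooth function has the sum of these as its Taylor series
at the origin. Its difference from $a$ is smooth in polar coordinates and
vanishes to infinite order at the origin, and so is smooth.
\end{proof}

\begin{thm}\label{thm:sp}
The kernel of $\spr(\la)$ is a Legendre distribution for $(L,\Ls)$, with the
orders \eqref{eq:orders}. The phase functions $\phi$ can be chosen independent
of $\la$, and the amplitudes smooth in $\la$.
\end{thm}

\begin{proof}
The kernel is symmetric, because $H$ is real and self-adjoint. So it suffices
to treat its product with a cutoff $\theta(\sigma)$, supported in $\sigma<2$,
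with $\theta(\sigma)+\theta(1/\sigma)=1$. We omit $\theta$ and $\kappa$ from
the formulae.

By Lemma~\ref{lem:PP} we must study $PP^*$. Write $P=P_A+E$ as in
Proposition~\ref{prop:somm}. The kernels of $PE^*$ and $EP_A^*$ lie in
$\cO_-+\cO_+$ in one variable, with values in $\dCinf(X)$ in the other, and so
belong to $\cE$. With $U(s)=\chi(s)e^{-is\nu}A(s)$ and $W=U(s')U(s'')^*$, the
remaining term $P_AP_A^*$ has kernel
\[
J(W)=(x'x'')^{(n-2)/2}\iint e^{-i\la(r'\cos s'-r''\cos s'')}
W(s',s'',y',y'')\,ds'\,ds''.
\]

By Egorov's theorem, $W$ is $e^{-i(s'-s'')\nu}$ composed with a
pseudodifferential operator of order zero, smooth in $(s',s'')$. The functions
$\omega(f-t)$, with fibre variables $(\omega,\omega v)$, $\omega>0$, are
non-degenerate phase functions for $e^{-it\nu}$. Hence $W$ is a smooth kernel
plus a finite sum of integrals
\begin{equation}\label{eq:wave}
\int e^{i\omega(f-s'+s'')}\omega^{(n+k)/2-1}
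c(s',s'',y',y'',v,\omega^{-1})\,d\omega\,dv,
\end{equation}
with $c$ smooth and compactly supported. Putting $w=x''\omega/\la$, we see
that \eqref{eq:wave} contributes to $J(W)$ the term
\begin{equation}\label{eq:main}
(x'x'')^{(n-2)/2}\int e^{i\la\phi/x'}\omega^{(n+k)/2-1}c\;
ds'\,ds''\,d\omega\,dv,
\end{equation}
where $\phi$ is \eqref{eq:phase}.

Take a small $\delta\in(0,1/16)$, and a real
$\chi_0\in\Cinf_c((-\delta,\delta))$ equal to $1$ near $0$. Split
$W=W_0+W_\pi+W_1$, where
\[
W_0=\chi_0(s')\chi_0(s'')W,\qquad W_\pi=\chi_0(s'-\pi)\chi_0(s''-\pi)W.
\]

\emph{The term $W_1$.} Here the amplitudes $c$ and the smooth remainder vanish
for $(s',s'')$ near $(0,0)$ and $(\pi,\pi)$. By stationary phase, the smooth
remainder gives four terms in
$e^{i\la(\pm r'\pm r'')}(x'x'')^{(n-1)/2}\Cinf(X^2)$. The two with equal signs
are in $\cE$. The other two vanish to infinite order at bf, so they are in
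$\cE$ by Lemma~\ref{lem:E}(i). We divide \eqref{eq:main} into three parts by a
partition of unity in $w$.

For $w\geq2$, the $s''$-derivative of $\la\phi/x'$ is
\begin{equation}\label{eq:nonstat}
\omega-\la r''\sin s''\geq c_0(\omega+r''),\qquad c_0>0.
\end{equation}
Integration by parts in $s''$ gains any power of $(\omega+r'')^{-1}$. So apart
from the factor $e^{-i\la r'\cos s'}$, the integral in $(s'',\omega,v)$ is
smooth and vanishes to infinite order at $x''=0$. This part is in $\cE$ by
Lemma~\ref{lem:E}(i).

For $\epsilon\leq w\leq3$, replace the variable $\omega$ by $w$. The amplitude
is smooth, and the factor in front is $(x'')^{(n-k-4)/2}\sigma^{(n-2)/2}$. With
$u=s'$ and the $k+2$ further variables $(s'',w,v)$, this is a term of type
(a), with $m=-1/2$ and $\ell=(n-1)/2$.

For $w\leq2\epsilon$, note that $s'$ and $s''$ enter the phase separately,
through
\[
\la r'(-\cos s'-\sigma ws')+\la r''(\cos s''+ws'').
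\]
Apply stationary phase in $s'$ with large parameter $r'$, and in $s''$ with
large parameter $r''$. In doing so treat $\sigma w$, $w$ and $\omega^{-1}$ as
independent parameters. This gains $(x'x'')^{1/2}$ and gives four integrals of
the form \eqref{eq:conic}. Their phases are \eqref{eq:sharp} and
\eqref{eq:flat}, and their amplitudes are smooth in
$(x'',\sigma,y',y'',\omega^{-1},w,v)$. The two with phases $\phi^\sharp_\pm$
are of type (b). For the other two, choose $\epsilon$ so small that $c$
vanishes near the corresponding critical points. Their amplitudes then vanish
to infinite order at $x''=0$. Since $\phi^\flat_\pm=\pm1+O(\sigma)$ and
$\omega\leq\la r''$, Lemma~\ref{lem:E}(i) shows that they are in $\cE$.

\emph{The term $W_0$.} Define $T(x)$ by
\[
\int e^{-i\la r\cos s}\chi_0(s)U(s)\,ds=e^{-i\la r}x^{1/2}T(x),
\]
so that
\[
J(W_0)=e^{-i\la(r'-r'')}(x'x'')^{(n-1)/2}\,T(x')T(x'')^*.
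\]
By stationary phase, $T(x)$ and $T(x)^*$ are operators on $\Cinf(Y)$, smooth
in $x\geq0$. Also $e^{-i\la r}x^{(n-1)/2}T(x)a$ is the incoming part of
$P(\la)a$. By Lemma~\ref{lem:O}(ii), the Taylor series of $T(x')T(x'')^*$ is
therefore
\begin{equation}\label{eq:taylor}
\sum_{i,j}(x')^i(x'')^jQ_i^-(Q_j^-)^*,
\end{equation}
and its coefficients are \emph{differential} operators.

Let $\vartheta(y',y'')$ be a cutoff to a small neighbourhood of the diagonal,
equal to $1$ at distance at most $3\delta$. The kernel $(1-\vartheta)W_0$ is
smooth. So $(1-\vartheta)T(x')T(x'')^*$ is smooth, and by \eqref{eq:taylor} it
vanishes to infinite order at bf. Thus $(1-\vartheta)J(W_0)\in\cE$.

For the rest, take Fourier transforms in $Z=\exp_{y''}^{-1}y'$, with dual
variable $\eta$. The transform $b(x',x'',y'',\eta)$ of
$\vartheta\,T(x')T(x'')^*$ is smooth. By \eqref{eq:taylor}, its Taylor
coefficients at $x'=x''=0$ are polynomials in $\eta$. On the other hand,
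\eqref{eq:wave} with $f=Z\cdot v$ shows that for $|\eta|\geq1$ the transform
of $\vartheta W_0$ is $e^{-i(s'-s'')|\eta|}$ times a classical symbol of order
zero.

Write $\vartheta J(W_0)$ by Fourier inversion, multiplied by a cutoff equal to
$1$ on the support of $\vartheta$, and put $\xi=x''\eta/\la$. Insert a cutoff
$\chi_1(\xi)$, equal to $1$ for $|\xi|\leq1/8$ and supported in $|\xi|<1/4$.
Since $|s''|<1/16$, the estimate \eqref{eq:nonstat}, with $\omega=|\eta|$,
holds on the support of $1-\chi_1$. So that part is in $\cE$, as before. Up to
a constant depending on $\la$, what remains is
\begin{equation}\label{eq:last}
\sigma^{(n-1)/2}\int e^{i\la\phi^\flat_-/x'}a\,d\xi,
\end{equation}
where
\[
a=\chi_1b\,\exp\Big(i\la r'\big(F(x'|\eta|/\la)-1\big)
-i\la r''\big(F(x''|\eta|/\la)-1\big)\Big).
\]
We apply Lemma~\ref{lem:remove} to $a$, with $x=x''/\la$ and parameters
$\sigma$, $y''$, $\la$. Since $F$ is even and $F(0)=1$, the exponent is smooth
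in $(x'',\eta)$, vanishes at $x''=0$, and has polynomial Taylor coefficients.
With the properties of $b$, this gives hypothesis (i). Hypothesis (ii) is the
result of stationary phase in $s'$ and $s''$, exactly as above, with
$\omega=|\eta|$ and $w=|\xi|$. So $a$ is smooth in $(x'',\xi)$, and
\eqref{eq:last} is of type (a), with $k_0=0$, $k=n-1$, $m=-1/2$ and
$\ell=(n-1)/2$.

\emph{The term $W_\pi$.} The argument is the same, with $\phi^\flat_+$ and the
outgoing part of $P(\la)a$. Now $T(x)$ has Taylor series
$\sum x^jQ_j^+S(\la)$. Since $S(\la)S(\la)^*=\mathrm{Id}$, \eqref{eq:taylor}
holds with $Q^+$ in place of $Q^-$.

Every step preserves smoothness of the amplitudes in $\la$, and the phases
\eqref{eq:phase}--\eqref{eq:flat} do not involve $\la$.
\end{proof}

\section{The resolvent}\label{sec:res}

The conormal bundle of the lifted diagonal gives the Legendre submanifold
\[
\Nd=\{\sigma=1,\ y'=y'',\ \tau'=-\tau'',\ \mu'=-\mu''\}\subset\{\tau=0\}.
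\]
Put $L_+=L\cap\{\tau\leq0\}$.

\begin{prop}\label{prop:diag}
We have $L\cap\{\tau=0\}=L\cap\Nd$, and $d(\tau|_L)\neq0$ on this set. Thus
$\Nd$ and $L_+$ meet cleanly along $\pa L_+$.
\end{prop}

\begin{proof}
By \eqref{eq:Leg}, $\tau'+\sigma\tau''$ equals $\la\sin(s''-s')/\sin s''$ where
$\mu''\neq0$, and $\pm\la(1-\sigma)$ on the rest of $L$. It vanishes exactly
when $s'=s''$ and $\sigma=1$, and these points lie in $\Nd$. There its
derivative in $s'$, respectively $\sigma$, is non-zero.
\end{proof}

We need one fact about the scattering calculus, the symbolic functional
calculus of \cite{HV00}. It states that if $\varphi$ is a classical symbol of
order $-1$ on $\RR$, then $\varphi(H)\in\Psi_{\mathrm{sc}}^{-2,0}(X)$.

\begin{thm}\label{thm:res}
For $\la>0$ we have $R(\la^2+i0)=R_1+R_2+R_3$, where
\begin{enumerate}
\item $R_1\in\Psi_{\mathrm{sc}}^{-2,0}(X)$;
\item $R_2$ is an intersecting Legendre distribution of order $-1/2$ for
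$(\Nd,L_+)$, supported in any prescribed neighbourhood of $\pa\diagb$;
\item $R_3$ is a Legendre distribution for the conic pair $(L_+,\Ls(\la))$,
with the orders \eqref{eq:orders}, microsupported in $\tau<0$.
\end{enumerate}
For any given $\delta>0$ one can arrange that $R_2$ and
$R_3-2\pi i\spr(\la)$ are microsupported in $\tau>-\delta$.
\end{thm}

The last sentence is the microlocal identity with $\spr(\la)$ in $\tau<0$
asserted in \cite{HV}, with the factor $2\pi i$ made explicit. Complex
conjugation gives the corresponding result for $R(\la^2-i0)$.

\begin{proof}
Choose $\zeta\in\Cinf_c((0,\infty))$ equal to $1$ near $\la^2$. Let
$R_1=\varphi(H)$, where $\varphi(z)=(1-\zeta(z))/(z-\la^2)$. By the spectral
theorem,
\begin{equation}\label{eq:stone}
R(\la^2+i0)-R_1=\int_0^\infty\frac{\beta(\rho)\spr(\rho)}{\rho-\la-i0}\,d\rho,
\qquad\beta(\rho)=\frac{2\rho\,\zeta(\rho^2)}{\rho+\la}.
\end{equation}
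For a smooth function $a(\rho)$, put
$\check a(T)=\int_0^\infty e^{i(\rho-\la)T}\beta(\rho)a(\rho)\,d\rho$. This is
a Schwartz function with integral $2\pi a(\la)$. Since
$(z-i0)^{-1}=i\int_0^\infty e^{-izt}\,dt$,
\begin{equation}\label{eq:hilbert}
\int_0^\infty\frac{e^{i\rho T}\beta(\rho)a(\rho)}{\rho-\la-i0}\,d\rho
=ie^{i\la T}\int_0^\infty\check a(T-t)\,dt.
\end{equation}
Modulo rapidly decreasing functions, this equals $2\pi ie^{i\la T}a(\la)$ as
$T\to+\infty$, and $0$ as $T\to-\infty$. The same holds for all derivatives,
in $T$ and in parameters.

Insert the terms of Theorem~\ref{thm:sp} in \eqref{eq:stone}, and apply
\eqref{eq:hilbert} with $T=\phi/x'$, or $T=\pm(r'+r'')$ for type (c). By
Lemma~\ref{lem:E}(ii) we may suppose that each amplitude of type (a) or (b) is
supported in as small a neighbourhood as we like of a point of
$\{x''=0\}\times C_\phi$. A term of type (b) localized at a point with $w>0$
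is of type (a). For the other terms of type (b), $\phi$ is close to
$\pm(1+\sigma)$. By \eqref{eq:cov}, $\phi$ and $\tau$ have opposite signs on
$C_\phi$.

If $\phi\neq0$ at the chosen point, then $|T|\geq c/x'$ on the support. So,
modulo $\dCinf(X^2)$, a term with $\phi<0$ contributes nothing, and a term
with $\phi>0$ contributes $2\pi i$ times its value at $\rho=\la$. The same is
true of the two parts of type (c). Let $R_3$ be the sum of these
contributions and of all errors in $\dCinf(X^2)$. It has property (3).

If $\phi=0$ at the chosen point, the term is of type (a), and by
Proposition~\ref{prop:diag} it is supported near $\pa\diagb$. Write $v\in\RR^k$
for all its auxiliary variables. Replacing $t$ by $t/x'$ in
\eqref{eq:hilbert}, and absorbing powers of $\sigma$ in $a$, we find that its
contribution is
\[
i(x')^{m+(n-k-2)/2}\int\!\!\int_0^\infty e^{i\Phi/x'}\beta a\,dt\,d\rho\,dv,
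\qquad\Phi=\rho\phi+(\la-\rho)t.
\]
As $\check a$ is Schwartz, the region $t\geq1+\sup|\phi|$ gives an element of
$\dCinf(X^2)$, which we put in $R_3$. So we may cut off in $t$. The result has
the form \eqref{eq:inter}, with the $k+1$ variables $(v,\rho)$ and $m=-1/2$.

It remains to check the conditions on $\Phi$. By
Proposition~\ref{prop:diag}, $d\phi$ and the $d\pa_{v_j}\phi$ are independent
where $\phi=0$ and $\pa_v\phi=0$. Hence $\Phi|_{t=0}=\rho\phi$ is
non-degenerate, and so are the differentials of $t$, $\pa_t\Phi=\la-\rho$,
$\pa_\rho\Phi=\phi-t$ and $\pa_v\Phi=\rho\pa_v\phi$ independent. The phase
$\rho\phi$ parametrizes an open part of
$\bigcup_\rho L(\rho)\cap\{\tau=0\}$, which is open in $\Nd$. For $t>0$ the
critical points of $\Phi$ are given by $\rho=\la$, $\pa_v\phi=0$ and $\phi=t$,
so $\Phi$ parametrizes $L_+$.

Let $R_2$ be the sum of these contributions. It has property (2). The last
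assertion of the theorem holds once the neighbourhoods of the points with
$\phi=0$ are small enough.
\end{proof}

\begin{rem}\label{rem:one}
If $n=1$, then $Y$ is finite and $L=\{y'=y'',\ \tau'=-\tau''=\pm\la\}$, with
phases $\pm(1-\sigma)$. The kernel of $P(\la)$ lies in $\cO_-+\cO_+$, so
Theorem~\ref{thm:sp} follows at once from Lemma~\ref{lem:PP} and
\eqref{eq:taylor}. The proof of Theorem~\ref{thm:res} is unchanged.
\end{rem}

\end{document}
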